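\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Maximal degeneracy of magnetic ground states]{Maximally Degenerate Ground States of Two-Dimensional Magnetic Schr\"odinger Operators and Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S1. Magnetic flux and the ground state}

The lowest level of the two-dimensional Schr\"odinger operator
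$$
L=-(\pa_x-iA_1)^2-(\pa_y-iA_2)^2+V(x,y)
$$
in a bounded domain is simple for every potential $V$ as long as $A=0$. Its multiplicity $m$ can exceed one only because of magnetic flux, which may pass through the domain itself or through its holes. The question of how large $m$ can be for a given amount of flux has been raised in two settings.

\subsection*{I. Half-integer case}
Let the field vanish in a plane domain with $h$ holes, and let the circulation $\frac1{2\pi}\oint A$ around each hole be $1/2$. Following the work of Berger and Rubinstein on superconducting rings \cite{BR}, B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and M.~Owen \cite{HHOO} described in 1999 the nodal sets of the ground states and proved that
\begin{equation}\label{old}
m\le2\quad(h=1,2),\qquad m\le h\quad(h=3,5,\dots),\qquad m\le h-1\quad(h=4,6,\dots).
\end{equation}
They did not expect \eqref{old} to be sharp for many holes, and asked how the maximal multiplicity grows with $h$. Estimates of this type go back to the papers \cite{Ch, Be, N} on excited levels without a magnetic field. For that problem the sharp bound in plane domains was recently found by Chen, Long and Zhang \cite{CLZ}. For the magnetic problem we know of no improvement of \eqref{old}, and of no lower bound that grows linearly in $h$.

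Our main result (Theorem 1) answers the question exactly. For every $h\ge1$ the maximal multiplicity is
$$
m_{\max}(h)=\lceil h/2\rceil+1 .
$$

To analyze the extremal operators we use factorization at one energy level, as do Novikov and Veselov \cite{NV}. The ground states of a factorized (Pauli) operator are given by holomorphic functions, and their number is dictated by the flux \cite{AC, DN}. In \cite{NV} this degeneracy is passed on to other operators by Laplace transformations, which act on the solutions of $L\psi=0$ and disregard the rest of the spectrum. We also work at the zero level, with a different substitution. A half-integer operator is real and does not distinguish an orientation, so our substitution contains a reflection: it has the form $u\mapsto u(z)+iu(\ov z)$ (compare Keller's duality for plane conductors \cite{K}). At the zero level it turns a suitable model of $L$ into a factorized operator. We then pass from the model to smooth potentials by the transversality method of Colin de Verdi\`ere \cite{CdV}.

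For the upper bound we use S\'evennec's idea \cite{S} of stratifying the unit sphere of an eigenspace and applying the Borsuk--Ulam theorem. Our strata are defined by the homology of a hyperelliptic curve.

\subsection*{II. Arbitrary magnetic field}
Here topology alone does not limit $m$, even on the sphere; see Colin de Verdi\`ere and Torki \cite{CT} and Besson, Colbois and Courtois \cite{BCC}. In \cite{BCC} the multiplicity was estimated in terms of the field $B$. Erd\H os \cite{E} obtained an estimate linear in $\int|B|$, with constants depending on the geometry, and showed that this order of growth occurs.

In \S5 we prove, on all surfaces of genus zero, that
$$
m\le 2\lfloor\Phi\rfloor+1,
$$
where $\Phi$ is the total absolute flux measured in quanta (Theorem 2). Neither the metric nor the potential enters. The bound follows from a sharp estimate for the order of a zero of a ground state. We do not know whether the factor $2$ is needed; in the half-integer case Theorem 1 removes it.

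\section*{\S2. Schr\"odinger operator on a surface of genus zero.\\ Total flux. Half-integer operators}

Let $M$ be a sphere with a finite number (possibly zero) of open discs removed, carrying a Riemannian metric. Let $\nabla=d-iA$ be a unitary connection in a Hermitian line bundle over $M$, let $B=dA$ be its magnetic field, and let $V$ be a real function. All these data are smooth. The operator $L$ is defined by the form
\begin{equation}\label{form}
Q(\psi)=\int_M|\nabla\psi|^2+V|\psi|^2,
\end{equation}
with the Dirichlet or the Neumann condition on each boundary circle. We add a constant to $V$ so that the lowest eigenvalue is $0$. Then $Q\ge0$, and the ground states are the sections with $Q(\psi)=0$. They are smooth up to the boundary. A nonzero ground state vanishes only to finite order at each interior point, by Aronszajn's theorem \cite{Ar}.

The form \eqref{form} is unchanged by a conformal change of the metric, provided that the product of $V$ and the area element is kept fixed. So the zero level, unlike the others, is conformally invariant.

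\begin{definitions}
a) Let $\alpha_j\in\R/\Z$ be the circulation $\frac1{2\pi}\oint A$ along the $j$th boundary circle, and let $|\alpha|_\Z$ denote the distance from $\alpha$ to the nearest integer. The \emph{total flux} is
$$
\Phi=\frac1{2\pi}\int_M|B|+\sum_j|\alpha_j|_\Z .
$$

b) The operator is \emph{half-integer} if $B=0$, every $\alpha_j$ equals $1/2$ (an \emph{odd} circle) or $0$ (an \emph{even} circle), and odd circles are present. By Stokes' formula their number is even. We denote it by $2k$, so that $\Phi=k\ge1$.
\end{definitions}

In the problem of \cite{HHOO} the outer circle is odd exactly when $h$ is odd. Thus $k=\lceil h/2\rceil$.

\begin{example}
Let $M$ be the sphere, let the bundle have degree $n$, and let $B$ have density $b\ge0$. For $V=-b$ we get the Pauli operator, $Q(\psi)=2\int|\nabla^{0,1}\psi|^2$. Its ground states are the holomorphic sections, that is, the polynomials of degree at most $n$. Here $\Phi=n$ and $m=\Phi+1$, and there is a ground state with a zero of order $\Phi$.
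\end{example}

Half-integer operators can be written in real form. Complete $M$ to a sphere by discs and choose a point in each disc bounded by an odd circle. Let $Z$ be the set of these $2k$ points. Let
$$
X\to S^2\setminus Z
$$
be the double covering with nontrivial monodromy around each point of $Z$, and let $\iota$ be its involution. The preimage $\wt M\subset X$ of $M$ is connected. Over it the bundle has a parallel unit section, which changes sign under $\iota$. Division by this section turns $L$ into the real operator $-\Delta+V$ on \emph{odd} functions, $u\circ\iota=-u$. Hence
$$
m=\dim_\R E,
$$
where $E$ is the space of real odd ground states. Expressions quadratic in odd functions are always integrated over $M$.

For $u\in E$ let $X_u$ be the set of interior points of $\wt M$ at which $u>0$. The following version of Courant's theorem is due to \cite{HHOO}.

\begin{lemma}\label{conn}
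If $u\in E$ and $u\ne0$, then $X_u$ is connected.
\end{lemma}

\begin{proof}
Let $U$ be a component of $X_u$. Put $u'=u$ on $U\cup\iota U$ and $u'=0$ elsewhere. This function is odd and Lipschitz, and it lies in the form domain. Moreover, $Q(u')=Q(u,u')=0$. So $u-u'$ is a ground state vanishing on an open set. Therefore $u=u'$ and $X_u=U$.
\end{proof}

\section*{\S3. Factorization at the zero level.\\ Exactly solvable half-integer operators}

Fix $k\ge1$ and $N\ge2k$. Put $x_j=3j$ for $j=1,\dots,N$, and call $2k$ of these points odd and the others even. Let $M_0$ be the Riemann sphere with the discs $|z-x_j|<1$ removed. Its double covering $\wt M_0$ lies on the curve
$$
\zeta^2=R(z),\qquad R(z)=\prod_{x_j\ \mathrm{odd}}(z-x_j).
$$
Besides $\iota(z,\zeta)=(z,-\zeta)$, this curve has the involution $\sigma(z,\zeta)=(\ov z,\ov\zeta)$. Put $a=e^{i\pi/4}$ and $\pa=\frac12(\pa_x-i\pa_y)$. Our substitution is
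\begin{equation}\label{sub}
w=\ov a\,(u+i\,u\circ\sigma),\qquad u=\Re(aw).
\end{equation}
It is a bijection between the real odd functions $u$ and the complex odd functions $w$ with $w\circ\sigma=\ov w$.

Along a lift of the circle $z=x_j+e^{i\vartheta}$ an odd function has a Fourier series in $e^{i\nu\vartheta}$. Here $\nu\in\frac12+\Z$ if $x_j$ is odd, and $\nu\in\Z$ if $x_j$ is even. The relation $w\circ\sigma=\ov w$ gives $w(-\vartheta)=\pm\ov{w(\vartheta)}$, the sign being that of $R(x_j+1)$. Consequently
\begin{equation}\label{four}
w=\epsilon_j\sum_\nu c_{j\nu}e^{i\nu\vartheta},\qquad
u=\sum_\nu c_{j\nu}\cos(\nu\vartheta+\varphi_j),\qquad c_{j\nu}\in\R,
\end{equation}
where $(\epsilon_j,\varphi_j)$ is $(1,\pi/4)$ or $(i,3\pi/4)$. Since $\cos2\varphi_j=0$, the functions $\cos(\nu\vartheta+\varphi_j)$, with $\nu$ of both signs, are mutually orthogonal in $L^2(0,2\pi)$. Each has squared norm $\pi$. This is the reason for our choice of $a$.

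Let $\Lambda$ be the operator of multiplication of the Fourier coefficients by $|\nu|$. For odd $x_j$ let $\Pi_j$ be the orthogonal projection onto $\cos(-\vartheta/2+\varphi_j)$. For even $x_j$ put $\Pi_j=0$.

\begin{definition}
The \emph{model form} on the space $\mathcal H$ of real odd $H^1$ functions on $\wt M_0$ is
$$
Q_0(u)=\int_{M_0}|\nabla u|^2+\sum_{j=1}^N\langle(\Lambda-\Pi_j)g_j,g_j\rangle,
$$
where $g_j$ is the trace of $u$ on the $j$th circle.
\end{definition}

Without the terms $\Pi_j$ this expression is the square of a norm equivalent to the $H^1$ norm. We equip $\mathcal H$ with this norm. Then $Q_0$ differs from the squared norm by a form of finite rank.

\begin{lemma}\label{fact}
The substitution \eqref{sub} factorizes the model form:
\begin{equation}\label{sq}
Q_0(u)=2\int_{M_0}|\ov\pa w|^2\,dx\,dy+2\pi\sum_j\sum_{\nu\le-1}|\nu|\,c_{j\nu}^2 .
\end{equation}
In particular, $Q_0\ge0$. Its kernel $E_0$ has dimension $k+1$ and consists of the functions
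$$
u=\Re\bigl(aP(z)/\zeta\bigr),\qquad P\in\R[z],\quad\deg P\le k .
$$
\end{lemma}

\begin{proof}
By density it suffices to prove \eqref{sq} for smooth $u$. Since $\sigma$ preserves the Dirichlet integral,
$$
\int_{M_0}|\nabla u|^2=\frac12\int_{M_0}|\nabla w|^2=\int_{M_0}\bigl(|\pa w|^2+|\ov\pa w|^2\bigr)\,dx\,dy .
$$
The boundary circles are oriented clockwise, so Stokes' formula gives
$$
\int_{M_0}\bigl(|\pa w|^2-|\ov\pa w|^2\bigr)\,dx\,dy=\frac1{2i}\oint_{\pa M_0}\ov w\,dw=-\pi\sum_{j,\nu}\nu\,c_{j\nu}^2 .
$$
By \eqref{four} we have $\langle\Lambda g_j,g_j\rangle=\pi\sum_\nu|\nu|c_{j\nu}^2$, and $\langle\Pi_jg_j,g_j\rangle=\pi c_{j,-1/2}^2$ for odd $x_j$. In the sum, the terms with $\nu\ge0$ and with $\nu=-1/2$ cancel. This leaves \eqref{sq}.

If $Q_0(u)=0$, then $w$ is holomorphic and its boundary series contain only exponents $\nu\ge-1/2$. The series $\epsilon_j\sum c_{j\nu}(z-x_j)^\nu$ continue $w$ into the punctured discs. The continuation is $H^1$ across the circles and satisfies $\ov\pa w=0$, so it is holomorphic. The even function $\zeta w$ is then an entire function of $z$, and it is $O(|z|^k)$ at infinity. Thus it is a polynomial $P$ of degree at most $k$, which is real because $w\circ\sigma=\ov w$. Conversely, the right side of \eqref{sq} vanishes for every such $w=P/\zeta$.
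\end{proof}

Put $u_r=\Re(az^r/\zeta)$ for $r=0,\dots,k$.

\begin{lemma}\label{prod}
The products $u_ru_s$, $r\le s$, are linearly independent on every disc in $M_0$.
\end{lemma}

\begin{proof}
Suppose $\sum c_{rs}u_ru_s=0$ on a disc, where $(c_{rs})$ is real and symmetric. Put $c(z,z')=\sum c_{rs}z^rz'^s$. The relation reads
$$
c(z,\ov z)=-|R(z)|\,\Re\frac{i\,c(z,z)}{R(z)} .
$$
Its square is an identity between rational functions of $z$ and $\ov z$. The polynomial $R(z)R(\ov z)$ has simple factors and so is not a square. Hence both sides vanish, and all $c_{rs}$ are zero.
\end{proof}

The boundary terms of $Q_0$ are nonlocal. We now reproduce them, with any accuracy, by smooth potentials around small holes.

\begin{lemma}\label{ann}
Fix $j$, a number $\eta>0$, and one of the two boundary conditions. There are an annulus $\e\le|z-x_j|\le1$, with this condition on its inner circle, and a smooth potential $V_j$ supported in its interior, with the following property. Among odd functions with a given trace $g$ on the outer circle, the energy $\int|\nabla u|^2+V_ju^2$ has a unique minimizer, and its minimum is a quadratic form $\mathcal E_j(g)$ with
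$$
\bigl|\mathcal E_j(g)-\langle(\Lambda-\Pi_j)g,g\rangle\bigr|\le\eta\|g\|_{L^2}^2 .
$$
\end{lemma}

\begin{proof}
Map the annulus conformally onto the cylinder $-1\le t\le\ell$, the outer circle going to $t=\ell$. We shall let $\ell\to\infty$.

For even $x_j$ take $V_j=0$. The minimum is given by the operator $\Lambda\tanh((\ell+1)\Lambda)$ in the Neumann case and by $\Lambda\coth((\ell+1)\Lambda)$ in the Dirichlet case. (The latter equals $1/(\ell+1)$ on constants.) In both cases the difference from $\Lambda$ tends to zero in norm.

Let $x_j$ be odd, so that our functions are antiperiodic in $\vartheta$. Let $\Pi$ be the projection onto the modes $|\nu|=1/2$. On the part $-1\le t\le0$ consider the $H^1$ functions $\phi$, vanishing at $t=-1$ in the Dirichlet case, with the norm
$$
\|\phi\|^2=\int|\nabla\phi|^2+\langle\Lambda f,f\rangle,\qquad f=\phi|_{t=0}.
$$
Take a nonzero $\chi\in C_0^\infty(-1,0)$ with $\chi\ge0$, and consider the compact form
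$$
\int\chi(t)(1+\delta\cos\vartheta)\,\phi^2 .
$$
For $\delta=0$ the variables separate, and the norm increases strictly with $|\nu|$. So the largest eigenvalue of this form is double, with eigenfunctions $b(t)\cos(\vartheta/2)$ and $b(t)\sin(\vartheta/2)$. Here $b(0)\ne0$, because $b$ solves a second order equation with $b'(0)=-b(0)/2$. In this basis the perturbation $\chi\cos\vartheta$ is diagonal, with nonzero entries of opposite signs. Hence we can fix a small $\delta>0$ for which the largest eigenvalue $\mu$ is simple and the trace $f_0$ of its eigenfunction $\phi_0$ satisfies $\Pi f_0\ne0$. Normalize $\phi_0$ by $\|\Pi f_0\|_{L^2}=1$, and put
$$
V_j=-\mu^{-1}\chi(t)(1+\delta\cos\vartheta),\qquad q(\phi)=\|\phi\|^2+\int V_j\phi^2 .
$$
The form $q$ has kernel $\R\phi_0$ and is coercive on $\phi_0^\perp$. After rotating the cylinder we may assume that $\Pi f_0$ spans the range of $\Pi_j$.

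On the part $0\le t\le\ell$ the least energy with traces $f$ and $g$ is
$$
\langle\Lambda\coth(\ell\Lambda)f,f\rangle+\langle\Lambda\coth(\ell\Lambda)g,g\rangle
-2\Bigl\langle\frac{\Lambda}{\sinh(\ell\Lambda)}f,g\Bigr\rangle .
$$
With $s=e^{-\ell/2}$ we have, in the operator norm of $L^2$,
$$
\Lambda\coth(\ell\Lambda)=\Lambda+s^2\Pi+O(s^4),\qquad
\frac{\Lambda}{\sinh(\ell\Lambda)}=s\Pi+O(s^3).
$$
Write $\phi=s^{-1}\xi\phi_0+\phi'$ with $\xi\in\R$ and $\phi'\perp\phi_0$. The energy of the whole cylinder becomes
$$
q(\phi')+\xi^2-2\xi\langle\Pi f_0,g\rangle+\langle\Lambda g,g\rangle
+O(s)\bigl(\|\phi'\|^2+\xi^2+\|g\|_{L^2}^2\bigr).
$$
For small $s$ its quadratic part in $(\phi',\xi)$ is uniformly coercive. So the minimizer is unique, and the minimum is $\langle\Lambda g,g\rangle-\langle\Pi f_0,g\rangle^2+O(s)\|g\|^2_{L^2}$, as required.
\end{proof}

\begin{proposition}\label{low}
Let $k\ge1$ and $N\ge2k$. There is a half-integer operator with $m=k+1$ in a Euclidean plane domain bounded by $N$ circles, of which $2k$ are odd. Its potential is smooth. The boundary condition on each circle, and the choice of the outer circle, can be prescribed.
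\end{proposition}

\begin{proof}
Fix a small disc in the interior of $M_0$. By Lemma \ref{prod} there are smooth functions $W_p$ supported in this disc, depending linearly on a real symmetric matrix $p=(p_{rs})$, such that $\int W_pu_ru_s=p_{rs}$.

Let $\eta>0$ be small. Attach to $M_0$ the annuli of Lemma \ref{ann}, chosen with accuracy $\eta^2$, and call the result $M$. On $M$ take the potential $\eta W_p+\sum V_j$ with $|p|\le1$. Minimizing the energy over the annuli, we obtain the following form on $\mathcal H$:
$$
Q_p(u)=Q_0(u)+\eta\int W_pu^2+K(u).
$$
Here $K$ does not depend on $p$ and has norm $O(\eta^2)$.

By Lemma \ref{fact}, $Q_0$ is coercive on $E_0^\perp$. The same is true of $Q_p$, uniformly for small $\eta$. Define a quadratic form $T(p)$ on $E_0$ by
$$
T(p)(u)=\min_{u'\in E_0^\perp}Q_p(u+u').
$$
The terms of $Q_p$ that couple $E_0$ to $E_0^\perp$ are $O(\eta)$. Hence, in the basis $u_0,\dots,u_k$,
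$$
T(p)=\eta p+O(\eta^2),
$$
and $T$ is continuous in $p$. For small $\eta$ the map $p\mapsto p-T(p)/\eta$ takes the ball $|p|\le1$ into itself. By Brouwer's theorem, $T(p)=0$ for some $p$.

For this $p$ the form $Q_p$ is nonnegative and its kernel has dimension $k+1$. The minimizers in the annuli are unique, so the same holds for the energy on $M$. Finally, apply a M\"obius transformation that sends the center of the chosen hole to infinity. By conformal invariance we obtain the required operator in a bounded plane domain.
\end{proof}

\section*{\S4. Nodal domains and the homology of the covering.\\ Main result (the half-integer case)}

Now let $L$ be any half-integer operator, and keep the notation of \S2. To a nonzero $u\in E$ we assign the subspace
$$
\Gamma_u=\operatorname{image}\bigl(H_1(X_u;\R)\to H_1(X;\R)\bigr).
$$
Since $X_{-u}=\iota X_u$, we have $\Gamma_{-u}=\iota_*\Gamma_u$.

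\begin{lemma}\label{hom}
We have $\dim\Gamma_u\le k-1$ and $\Gamma_u\cap\iota_*\Gamma_u=0$. If $u'\in E$ is close to $u$, then $\Gamma_{u'}\supset\Gamma_u$.
\end{lemma}

\begin{proof}
The space $\Gamma_u$ is finite-dimensional and $X_u$ is connected. So there is a compact connected smooth subsurface $C\subset X_u$ whose homology maps onto $\Gamma_u$. Every $u'$ close to $u$ is positive on $C$. This proves the last assertion.

Since $C\cap\iota C=\varnothing$, the surface $C$ projects injectively to the sphere. The complement of its projection is a union of discs with disjoint closures. The boundary of each disc lifts to a closed curve, so each disc contains an even number of points of $Z$. Let $D_0,\dots,D_r$ be the discs that meet $Z$. Then $r+1\le k$.

Let $\gamma_i\subset\pa C$ be the curve over $\pa D_i$. The remaining curves of $\pa C$ bound discs in $X$. The boundary curves generate $H_1(C)$ and their sum is zero. Hence $\Gamma_u$ is spanned by $\gamma_1,\dots,\gamma_r$, and $\dim\Gamma_u\le k-1$.

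The $2r$ disjoint curves $\gamma_i$, $\iota\gamma_i$ ($1\le i\le r$) cut $X$ into the preimages of $D_1,\dots,D_r$ and the preimage of the rest of the sphere. Each of these $r+1$ regions of the sphere contains a point of $Z$. So its preimage is connected and has a puncture. Therefore each of the $2r$ curves is crossed exactly once by some arc that joins two punctures and misses the other curves. The intersection numbers with these arcs show that the $2r$ curves are linearly independent in $H_1(X;\R)$. Thus $\Gamma_u\cap\iota_*\Gamma_u=0$.
\end{proof}

Let $S$ be the unit sphere of $E$. Put
$$
S_r=\{u\in S:\dim\Gamma_u=r\},\qquad r=0,\dots,k-1 .
$$
By Lemma \ref{hom} these symmetric sets cover $S$, each union $S_0\cup\dots\cup S_r$ is closed, and $\Gamma_u$ is locally constant on each $S_r$.

\begin{lemma}\label{odd}
There are continuous odd maps $S_r\to\{1,-1\}$ for $r\ge1$, and a continuous odd map from $S_0$ to the unit circle.
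\end{lemma}

\begin{proof}
Let $r\ge1$. Then $\Gamma_{-u}\ne\Gamma_u$ on $S_r$. Select one subspace from each pair $\{\Gamma_u,\Gamma_{-u}\}$. Send $u$ to $1$ if $\Gamma_u$ is selected, and to $-1$ otherwise. This map is odd and locally constant.

For $r=0$ choose a coordinate $z$ on the sphere with $\infty\in Z$. Then
$$
\zeta=\prod_{z_j\in Z,\ z_j\ne\infty}(z-z_j)^{1/2}
$$
is an odd function on $X$ without zeros. For $u\in S_0$ the form $d\arg\zeta$ has no periods on the connected set $X_u$. So $\arg\zeta$ has a continuous branch $\tau_u$ there, unique up to a constant in $2\pi\Z$.

Choose a finite $\iota$-invariant set $Y$ of interior points of $\wt M$ such that no $u\in S$ vanishes on all of $Y$. By compactness there is an $\e>0$ with $\max_Yu>\e$ for all $u\in S$. Put
$$
F(u)=\exp\left(i\,\frac{\sum_{y\in Y\cap X_u}(u(y)-\e)_+\,\tau_u(y)}{\sum_{y\in Y}(u(y)-\e)_+}\right),\qquad u\in S_0 .
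$$
This does not depend on the branch. We may take $\tau_{-u}(\iota y)=\tau_u(y)+\pi$, so $F(-u)=-F(u)$.

To prove continuity at $u$, join the points of $Y\cap X_u$ by paths in $X_u$. For $u'\in S_0$ close to $u$ these paths lie in $X_{u'}$. Hence $\tau_{u'}$ can be chosen to agree with $\tau_u$ on $Y\cap X_u$. The other points of $Y$ have weight zero for $u'$. Thus only the weights change, and they change continuously.
\end{proof}

\begin{theorem}
The ground state of a half-integer operator with $2k$ odd boundary circles has multiplicity
$$
m\le k+1,
$$
whatever the metric, the potential, the boundary conditions and the number of even circles. This bound is attained for every $k\ge1$. In particular, for plane domains with $h\ge1$ holes, zero field and circulation $1/2$ around each hole, the maximal multiplicity is $\lceil h/2\rceil+1$, for the Neumann and for the Dirichlet problem.
\end{theorem}

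\begin{proof}
A continuous odd function on a closed symmetric subset of $S$ has a continuous odd extension to $S$: take the odd part of any continuous extension. By induction we construct continuous odd maps $F_r:S\to\R^{r+2}$ that have no zeros on $S_0\cup\dots\cup S_r$.

For $F_0$ extend the map to the circle from Lemma \ref{odd}. Suppose that $F_{r-1}$ is given. Its zeros in $S_0\cup\dots\cup S_r$ form a closed symmetric subset of $S$ contained in $S_r$. On this subset Lemma \ref{odd} gives an odd function with values $\pm1$. Extend this function to $S$ and append it to $F_{r-1}$ as a new coordinate. The result is $F_r$.

The map $F_{k-1}$ is an odd map from a sphere of dimension $m-1$ to $\R^{k+1}\setminus\{0\}$. By the Borsuk--Ulam theorem, $m\le k+1$.

Equality is attained by Proposition \ref{low}. For the last assertion take $N=h+1$ and $k=\lceil h/2\rceil$; if $h$ is even, make the single even circle the outer one.
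\end{proof}

\begin{remark}
Thus \eqref{old} is sharp for $h\le4$ and for no larger $h$. The value $k+1$ is the multiplicity of the Pauli operator of \S2 with the same total flux.
\end{remark}

\section*{\S5. Zeros of ground states in an arbitrary magnetic field}

In a general field there is no real form and there are no nodal domains. Instead we change the phase of a section while keeping its modulus. The choice of the new phase reduces to a rounding problem for flows in a finite network.

\begin{definition}
A \emph{flow} on the vertices $0,\dots,l$ is a real antisymmetric matrix $(F_{ij})$. Its \emph{outflow} at $i$ is $\sum_jF_{ij}$.
\end{definition}

We need the following form of the max-flow min-cut theorem (Gale \cite{G}). Let capacities $\kappa_{ij}=\kappa_{ji}\ge0$ be given. A flow with $|F_{ij}|\le\kappa_{ij}$ and with prescribed outflows $d_i$ at all vertices $i\ne0$ exists if and only if
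$$
\Bigl|\sum_{i\in U}d_i\Bigr|\le\sum_{i\in U,\ j\notin U}\kappa_{ij}\qquad\text{for every set }U\not\ni0 .
$$

\begin{lemma}\label{flow}
Let $F$ be a flow with outflows $s_i$. There is a flow $F'$ with outflows $s_i'\in s_i+\Z$ such that
$$
|F'_{ij}|\le|F_{ij}|\quad\text{for all }i,j,\qquad\sum_j|F'_{0j}|\le\sum_{i\ne0}|s_i|_\Z .
$$
\end{lemma}

\begin{proof}
For $i\ne0$ choose $b_i\in s_i+\Z$ with $|b_i|=|s_i|_\Z$. For sets of vertices put
$$
\beta(U)=\sum_{i\in U}|b_i|,\qquad\kappa(U,U')=\sum_{i\in U,\ j\in U'}|F_{ij}| .
$$
Let $T$ minimize $\kappa(T,T^c)-\beta(T)$ among the sets not containing $0$. Compare $T$ with the empty set, and with $T\cup U$ for $U\subset T^c\setminus\{0\}$. This gives
\begin{equation}\label{cut}
\kappa(T,T^c)\le\beta(T),\qquad\beta(U)+\kappa(U,T)\le\kappa(U,T^c\setminus U).
\end{equation}

Put $F'=F$ on all edges with an end in $T$. On the vertex set $T^c$ we look for a flow $F'$, with capacities $|F_{ij}|$, whose outflows at $i\ne0$ are
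$$
d_i=b_i-\sum_{j\in T}F_{ij}.
$$
It exists by Gale's theorem and the second inequality in \eqref{cut}. The complete flow $F'$ then has outflow $s_i$ on $T$ and $b_i$ on $T^c\setminus\{0\}$. The outflows of any flow add up to zero, so $s_0'-s_0$ is an integer as well.

Among the admissible flows on $T^c$ take one with the least $\sum|F'_{ij}|$. It has no directed cycles. So it is a sum, without cancellation, of flows along simple paths, and the paths with an end at $i\ne0$ have total weight $|d_i|$. The number of edges of a path that touch $0$ is at most the number of its ends different from $0$. Hence
$$
\sum_{j\in T^c}|F'_{0j}|\le\sum_{i\in T^c\setminus\{0\}}|d_i|\le\beta(T^c\setminus\{0\})+\kappa(T^c\setminus\{0\},T).
$$
Add the edges from $0$ to $T$ and use the first inequality in \eqref{cut}. We get $\sum_j|F'_{0j}|\le\beta(T^c\setminus\{0\})+\beta(T)$, which is the assertion.
\end{proof}

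Let $\Omega\subset M$ be a compact connected subsurface, possibly with corners, with boundary curves $\gamma_0,\dots,\gamma_l$. Let $\rho>0$ be a smooth function and $v$ a smooth real $1$-form on $\Omega$. Put
$$
e_j=\frac1{2\pi}\oint_{\gamma_j}v,\qquad
\tau=|e_0|-\sum_{j\ge1}|e_j|_\Z-\frac1{2\pi}\int_\Omega|dv| .
$$
Let $h_j$ minimize $\int_\Omega\rho^{-2}|dh|^2$ among the functions equal to $1$ on $\gamma_j$ and to $0$ on the other boundary curves. Put $G_{ij}=\int_\Omega\rho^{-2}\langle dh_i,dh_j\rangle$.

\begin{lemma}\label{phase}
If $\tau>0$, there is a function $f\in H^1(\Omega)$ with $|f|=1$ such that
$$
\int_\Omega\rho^2|v+d\arg f|^2\le\int_\Omega\rho^2|v|^2-\frac{4\pi^2\tau^2}{G_{00}} .
$$
\end{lemma}

\begin{proof}
By Stokes' formula, $\tau>0$ implies $l\ge1$. We have $h_j\ge0$ and $\sum h_j=1$. For $i\ne j$ the function $|h_i-h_j|$ has the same boundary values as the minimizer $h_i+h_j$. Comparing their energies gives $c_{ij}:=-G_{ij}\ge0$. The kernel of $G$ consists of the constant vectors. Thus $G$ is the Laplacian of a connected network with conductances $c_{ij}$, and $G_{00}=\sum_{j\ge1}c_{0j}$. For a vector $s$ with zero sum, Thomson's principle states that
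\begin{equation}\label{th}
\langle G^{-1}s,s\rangle=\min\sum_{i<j}F_{ij}^2/c_{ij},
\end{equation}
where the minimum is over flows with outflows $s_i$. Here and below only edges with $c_{ij}>0$ are used.

Give $1$-forms the scalar product $(v,v')=\int_\Omega\rho^2\langle v,v'\rangle$. The forms $\omega_j=\rho^{-2}{*dh_j}$ are closed, and
\begin{equation}\label{per}
(v,\omega_j)=\int_\Omega dh_j\wedge v=2\pi s_j,\qquad s_j=e_j-\frac1{2\pi}\int_\Omega h_j\,dv .
\end{equation}
Their Gram matrix is $G$. So the projection of $v$ onto their span has squared norm $4\pi^2\langle G^{-1}s,s\rangle$. From $h_j\ge0$ and $\sum h_j=1$ we also get
$$
|s_0|-\sum_{j\ge1}|s_j|_\Z\ge\tau .
$$

Let $F$ be the minimizing flow in \eqref{th}, and take $F'$ and $s'$ from Lemma \ref{flow}. The numbers $|F_{0j}|-|F'_{0j}|$ are nonnegative, and their sum is at least $\tau$. By \eqref{th} and the Cauchy inequality,
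\begin{equation}\label{gain}
\langle G^{-1}s,s\rangle-\langle G^{-1}s',s'\rangle
\ge\sum_j\frac{(|F_{0j}|-|F'_{0j}|)^2}{c_{0j}}\ge\frac{\tau^2}{G_{00}} .
\end{equation}

Let $\omega$ be the combination of the forms $\omega_j$ with $(\omega,\omega_j)=2\pi(s_j'-s_j)$ for all $j$. It is closed, so, as in \eqref{per}, these numbers are its periods along curves parallel to the $\gamma_j$. These curves generate $H_1(\Omega;\Z)$, since $\Omega$ has genus zero. Hence $f=\exp(i\int\omega)$ is single-valued. Adding $\omega$ to $v$ changes only the projection of $v$ onto the span of the $\omega_j$, and it replaces $s$ by $s'$. The lemma now follows from \eqref{gain}.
\end{proof}

\begin{theorem}
For every operator of \S2, a nonzero ground state vanishes to order at most $\Phi$ at each interior point of $M$. Consequently
$$
m\le2\lfloor\Phi\rfloor+1 .
$$
\end{theorem}

\begin{proof}
Suppose that a ground state $\psi$ has a zero of order $n>\Phi$. Take a conformal coordinate $z$ centered at this zero, and a unitary frame. The lowest order terms of $L\psi=0$ show that the leading Taylor polynomial of $\psi$ is harmonic. Multiplying $\psi$ by a constant, and replacing $z$ by $\ov z$ if necessary, we may assume
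$$
\psi=z^n+\beta\ov z^{\,n}+O(|z|^{n+1}),\qquad|\beta|\le1 .
$$
We shall construct a section with negative energy. It depends on three small positive numbers $\delta$, $r$, $\e$, which are chosen in this order.

We first make the zero isolated. Let $\chi$ be smooth, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Put
$$
\phi=\psi+\delta z^n\chi(z/r),\qquad\rho=|\phi|,\qquad P=(1+\delta)z^n+\beta\ov z^{\,n}.
$$
Since $Q(\psi,\cdot)=0$, we have
\begin{equation}\label{cost}
Q(\phi)=\delta^2Q\bigl(z^n\chi(z/r)\bigr)\le C_1\delta^2r^{2n},
\end{equation}
with $C_1$ independent of $\delta$ and $r$. For $|z|\le r$ we have $|P|\ge\delta|z|^n$, while $\phi-P=O(|z|^{n+1})$ and $d(\phi-P)=O(|z|^n)$. So if $r$ is small in terms of $\delta$, then in this disc $|\phi-P|\le|P|/2$ and $\rho$ increases strictly along each radius. In particular, $\phi$ has winding number $n$ around $z=0$.

Let $\e$ be a regular value of $\rho$ and of $\rho|_{\pa M}$, less than the minimum of $\rho$ on the annulus $r/2\le|z|\le r$. Let $\Omega$ be the component of $\{\rho\ge\e\}$ containing this annulus. Exactly one of its boundary curves, $\gamma_0$, meets the disc $|z|\le r$. It surrounds $z=0$ and lies in $|z|<r/2$. Where $\phi\ne0$ put $v=\Im(\nabla\phi/\phi)$. Locally $v=d\arg\phi-A$, so that
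$$
dv=-B,\qquad|\nabla\phi|^2=|d\rho|^2+\rho^2|v|^2 .
$$

Let us estimate the quantities $\tau$ and $G_{00}$ of Lemma \ref{phase}. In the completed sphere the curves $\gamma_j$ bound disjoint discs $D_j$ complementary to $\Omega$, and each hole of $M$ lies in one of them. Let $\Phi_j$ be the sum of $\frac1{2\pi}\int_{D_j\cap M}|B|$ and of the numbers $|\alpha|_\Z$ for the holes in $D_j$. Modulo $\Z$, the number $-e_j$ is the circulation of $A$ along $\gamma_j$. So Stokes' formula gives $|e_j|_\Z\le\Phi_j$. It also gives $|e_0|\ge n-\Phi_0$. Therefore
$$
\tau\ge n-\Phi>0 .
$$
To estimate $G_{00}$, use the function equal to $1$ for $|z|\le r/2$, to $\log_2(r/|z|)$ on the annulus, and to $0$ elsewhere. On the annulus $\rho\ge|P|/2$, and
$$
\int_0^{2\pi}\frac{d\vartheta}{|P(te^{i\vartheta})|^2}
=\frac{2\pi}{t^{2n}\bigl((1+\delta)^2-|\beta|^2\bigr)}\le\frac{\pi}{\delta t^{2n}} .
$$
Hence $G_{00}\le C_2\delta^{-1}r^{-2n}$, where $C_2$ depends only on $n$.

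Take $f$ from Lemma \ref{phase} and extend it by $1$ outside $\Omega$. Put
$$
\phi_\e=(1-\e/\rho)_+\,f\phi .
$$
The first factor is Lipschitz and vanishes on the curves that separate $\Omega$ from the rest of $M$. So $\phi_\e$ belongs to the form domain. Its modulus is $(\rho-\e)_+$, which is at most $\rho$ and has gradient at most $|d\rho|$. By Lemma \ref{phase} and \eqref{cost},
$$
Q(\phi_\e)\le Q(\phi)-\frac{4\pi^2\tau^2}{G_{00}}+O(\e)
\le\Bigl(C_1\delta^2-\frac{4\pi^2(n-\Phi)^2}{C_2}\,\delta\Bigr)r^{2n}+O(\e).
$$
The bracket is negative for small $\delta$. Fix such a $\delta$, then $r$, and let $\e\to0$ through regular values. We get $Q(\phi_\e)<0$, which contradicts $Q\ge0$. Hence $n\le\Phi$.

Finally, filter the ground states by their order of vanishing at one interior point. The leading terms of order $0$ span a space of dimension at most one. Those of each order $n\ge1$ lie in the span of $z^n$ and $\ov z^{\,n}$. So $m\le1+2\lfloor\Phi\rfloor$.
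\end{proof}

\begin{remark}
The bound on the order is attained for every integer $\Phi$ by the Pauli operator of \S2. For $\Phi<1$ the ground state is simple and has no interior zeros, whatever the metric and the potential; the same example shows that this fails for $\Phi=1$. In a plane domain with $h$ holes and zero field we have $\Phi\le(h+1)/2$, so that $m\le h+2$ for arbitrary circulations.
\end{remark}

\begin{problem}
Is $m\le\Phi+1$ for every magnetic field on a surface of genus zero? The Pauli operator shows that no better bound can hold, and Theorem 1 proves this one for half-integer operators.
\end{problem}

\end{document}
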